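# Medium-modified color flow in gluon radiation to all orders in opacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Color exchange with a QCD medium can disconnect a radiated gluon from the leading parton and thereby change how a jet hadronizes. The spectrum of these color configurations was calculated by Beraudo, Milhano and Wiedemann to second order in opacity and at large $N_c$. Here, we obtain it for soft gluons to all orders in opacity, for any $N_c$ and any projectile representation, with the full dependence on formation times. Every color multiplet is determined by one scalar function $F(\mathbf k;u)$ with non-negative Taylor coefficients. The inclusive spectrum is its value at $u=1$, and the vacuum-like spectrum is its value at $u=1/2$. At large $N_c$ we also construct every color-ordered channel and extend the vacuum-like spectrum to finite energy fraction. The rule that at least half of the induced gluons decohere fails at small transverse momentum, and we give the inequality that replaces it. In a long uniform medium the vacuum-like yield saturates, so that its share falls as $1/L$. For multiple soft scattering we reduce this yield to one integral of elementary functions.

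## 1 Introduction

Hadrons and jets of high transverse momentum are strongly suppressed in nucleus-nucleus collisions at RHIC and the LHC. The standard explanation is gluon radiation induced by rescattering in the produced matter. Its theory was developed by Baier, Dokshitzer, Mueller, Peigné, Schiff and Zakharov (BDMPS-Z) [3], and it can be organized as an expansion in the opacity of the medium [4]. Most calculations sum over the colors of the outgoing partons. Hadronization, however, depends on how those colors are correlated.

Beraudo, Milhano and Wiedemann [1, 2] therefore separated the spectrum into *vacuum-like* contributions, in which the gluon remains color connected to the leading parton, and *decohered* ones. They worked at large $N_c$, to first order in opacity for a parton produced in the medium and to second order for a quark arriving from the distant past. They concluded that decohered gluons make up at least half of any sizable induced radiation, and they expected this share to grow with opacity. Aurenche and Zakharov [5] linked anomalous color multiplets to baryon production, assuming statistical weights for them.

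Multiple scattering has been resummed in several related problems. Nikolaev, Schäfer, Zakharov and Zoller [6] resolved dijet spectra by multiplet and by the number of color exchanges, for targets much thinner than the formation length. Zakharov [7] solved the color evolution of a gluon pair in the $t$-channel basis, for prescribed straight trajectories common to amplitude and conjugate amplitude. Arleo, Benzoni, Caucal and Gossiaux [8] evolved an already formed $q\bar q$ pair with a Lindblad equation, treating the diffusion of its relative momentum as a perturbation. The color-summed splitting spectrum is known beyond the soft limit at large $N_c$ [9], and at finite $N_c$ from numerical solutions of coupled color equations [10].

Here, we solve the color-differential emission problem for a medium of arbitrary thickness and opacity, with quantum transverse motion and with all interference between vacuum and induced radiation. We borrow the $t$-channel basis from [6, 7] and the expansion in quantum jumps from quantum optics [11]. The new step is to show that, for soft emission, color and transverse motion factorize exactly at each order of a suitably chosen jump expansion.

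Section 2 specifies the model. Section 3 derives the all-order spectrum, eqs. (3.5)–(3.9), and compares it with [1]. Section 4 treats individual color orderings and finite energy fractions. Section 5 determines the weight of vacuum-like color flow, and readers interested mainly in the physical consequences can go there after section 3.2. Longer calculations are in the appendices.

## 2 The color state of a parton splitting in the medium

We use the model of [1], at first order in the emission coupling. A projectile in the representation $R$ crosses independent static scattering centers [12] at light-cone times $0<t<L$. Except in section 4.2, the gluon energy $\omega=k^+$ is a small fraction $x$ of the projectile energy, so the projectile stays at the transverse origin.

The gluon has transverse position $\mathbf r$ and momentum $\mathbf k$. Its Hamiltonian, its emission vertex and the gluon cloud of an on-shell projectile are
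$$
H=\frac{\mathbf k^2+m^2}{2\omega},\qquad j=-\frac{\mathbf k}{2\omega},\qquad \psi_0=-H^{-1}j=\frac{\mathbf k}{\mathbf k^2+m^2}. \tag{2.1}
$$
Here $m=xM$ for a projectile of mass $M$. The vector index is the polarization and is always summed. Scalar products use the measure $d^2\mathbf k/\pi$.

The color part of the vertex is $e=\sum_aT_R^a\otimes|a\rangle$. Let $T_g^c$ be the generators acting on the radiated gluon, set to zero if there is none, and let $Q^c=T_R^c+T_g^c$ be the total charge. Color conservation reads $Q^ce=eT_R^c$. A vacuum splitting leaves the pair in the normalized color state
$$
\chi_0=\frac{ee^\dagger}{C_Rd_R}=\frac1{C_Rd_R}\sum_{a,b}T_R^aT_R^b\otimes|a\rangle\langle b| , \tag{2.2}
$$
where $C_R$ and $d_R$ are the Casimir and dimension of $R$.

A gluon scatters with an isotropic differential rate $w(\mathbf q)\ge0$ and mean free path $\lambda$. We write
$$
\int_q\equiv\int d^2\mathbf q\,w(\mathbf q),\qquad \int_q1=\frac1\lambda,\qquad \zeta=\frac L\lambda,\qquad v(\mathbf r)=\int_q(1-\cos\mathbf q\cdot\mathbf r). \tag{2.3}
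$$
One exchanged gluon acts on the partons as $M^c_q=T_R^c+e^{i\mathbf q\cdot\mathbf r}T_g^c$. Averaging over the position and color of a center pairs two such exchanges. The density matrix of the partons thus obeys
$$
\partial_t\rho=-i[H_{\rm tot},\rho]+\frac1{N_c}\int_q\Big(M_q^c\rho M_q^{c\dagger}-\tfrac12\{M_q^{c\dagger}M_q^c,\rho\}\Big), \tag{2.4}
$$
where $H_{\rm tot}$ consists of $H$ and the emission vertex. The two terms under the integral are the direct and contact terms of [1]. Iterating them $N$ times gives order $N$ in opacity.

We denote by $dI_\Lambda$ the spectrum projected, with projector $\Pi_\Lambda$, onto a multiplet $\Lambda$ of the outgoing pair. For a quark, the vacuum-like amplitudes of [1] have the color structure $t^aX$, where $X$ is a product of exchanged generators. They lie in the image of $e$, which is the fundamental multiplet. By the Fierz identity, every other ordering lies in this multiplet with probability $O(1/N_c^2)$. The multiplet decomposition therefore extends the classification of [1] to finite $N_c$.

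## 3 Color flow and radiation spectrum to all orders in opacity

### 3.1 Separating color from transverse motion

We split the exchange operator as
$$
M_q^c=Q^c+D_qT_g^c,\qquad D_q=e^{i\mathbf q\cdot\mathbf r}-1 .
$$
The initial color is averaged and (2.4) is invariant under global color rotations, so $[Q^c,\rho]=0$ at all times. The terms of (2.4) quadratic in $Q$ then cancel. With $Y=Q^cT_g^c$, the terms linear in $Q$ are
$$
D_qY\rho+\rho YD_q^\dagger-\tfrac12\{(D_q+D_q^\dagger)Y,\rho\}=i\,[\sin(\mathbf q\cdot\mathbf r)\,Y,\rho]. \tag{3.1}
$$
This is odd in $\mathbf q$ and integrates to zero. Hence **$M_q^c$ can be replaced by $D_qT_g^c$ in (2.4) without approximation**. The new operator is a product of a spatial and a color factor. It vanishes at $\mathbf r=0$, and we call its action a *resolving scattering*.

We now solve (2.4) block by block, suppressing the emission coupling. The block without a gluon is $1/d_R$. The block with a gluon in the amplitude only is $\psi\otimes e/d_R$. Since $T_g^2=N_c$ and $\int_qD_q^\dagger D_q=2v$, it obeys the familiar BDMPS-Z equation
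$$
i\partial_t\psi=(H-iv)\psi+j . \tag{3.2}
$$
A projectile from the distant past ($x_0^+=-\infty$) has $\psi(0)=\psi_0$. One produced in the medium ($x_0^+=0$) has $\psi(0)=0$.

We write the one-gluon block as $C_R\big(|\psi\rangle\langle\psi|\otimes\chi_0+\varrho\big)$. The first term accounts for the emission vertices, and the remainder satisfies
$$
\partial_t\varrho=-i[H,\varrho]-\{v,\varrho\}+(\mathcal J\otimes\Phi)\big(\varrho+|\psi\rangle\langle\psi|\otimes\chi_0\big),\qquad\varrho(0)=0, \tag{3.3}
$$
$$
\mathcal J(\cdot)=\int_qD_q(\cdot)D_q^\dagger,\qquad \Phi(\cdot)=\frac1{N_c}T_g^c(\cdot)T_g^c . \tag{3.4}
$$
Iterating (3.3) in $\mathcal J\otimes\Phi$, the $n$-th term carries the color matrix $\Phi^n\chi_0$, whatever the times and momenta of the scatterings.

At $t=L$ we project onto outgoing gluon states. These are orthogonal to the dressed projectile, so the projection replaces $\psi$ by $\psi-\psi_0$ in the first term and leaves $\varrho$ unchanged. Normalizing to the vacuum spectrum, we find
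$$
\boxed{\;\omega\frac{dI_\Lambda}{d\omega\,d^2\mathbf k}=\frac{\alpha_sC_R}{\pi^2}\sum_{n\ge0}p_\Lambda(n)\,F_n(\mathbf k),\qquad p_\Lambda(n)={\rm Tr}\,[\Pi_\Lambda\Phi^n\chi_0].\;} \tag{3.5}
$$
With $G(t)=e^{-(iH+v)t}$, the kinematic factors are
$$
\begin{aligned}
F_0&=|\psi(L,\mathbf k)-\psi_0(\mathbf k)|^2,\\
F_n&=\int\limits_{0<t_1<\dots<t_n<L}\!\!\!\!d^nt\int_{q_1}\!\!\cdots\!\int_{q_n}\Big|\big[G(L-t_n)D_{q_n}\cdots G(t_2-t_1)D_{q_1}\psi(t_1)\big](\mathbf k)\Big|^2 .
\end{aligned} \tag{3.6}
$$
Each $F_n$ is non-negative and contains contact terms to all orders. For $m>0$ the series converge uniformly in $\mathbf k$ at any opacity. Indeed, $\psi_0$ is bounded, the operators $D_q$ and $\lambda v$ at most double the supremum of a function of $\mathbf k$, and time ordering supplies $1/n!$. The derivation also holds for a time-dependent rate if $G$ is time ordered.

The generating function $F(\mathbf k;u)=\sum_nu^nF_n=F_0+\varrho_u(L;\mathbf k,\mathbf k)$ follows from an equation without color indices,
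$$
\partial_t\varrho_u=\mathcal L_u\varrho_u+u\mathcal J(|\psi\rangle\langle\psi|),\qquad \mathcal L_u=-i[H,\cdot]-\{v,\cdot\}+u\mathcal J . \tag{3.7}
$$
In position space, $\mathcal J$ multiplies a kernel by $v(\mathbf r)+v(\mathbf r')-v(\mathbf r-\mathbf r')$. Since $\Phi$ preserves the trace, $F(\mathbf k;1)$ is the color-summed BDMPS-Z spectrum, including vacuum radiation.

To perform the sum in (3.5), we use
$$
\Phi\chi=\chi-\frac1{2N_c}[T_g^c,[T_g^c,\chi]] . \tag{3.8}
$$
The double commutator is the Casimir operator of the index pair $(a,b)$ in (2.2). We decompose $\chi_0=\sum_\sigma\chi^{(\sigma)}$ into the irreducible representations $\sigma$ of this pair, with Casimirs $C_\sigma$. Then
$$
\boxed{\;\omega\frac{dI_\Lambda}{d\omega\,d^2\mathbf k}=\frac{\alpha_sC_R}{\pi^2}\sum_\sigma{\rm Tr}\,[\Pi_\Lambda\chi^{(\sigma)}]\;F\Big(\mathbf k;\,1-\frac{C_\sigma}{2N_c}\Big).\;} \tag{3.9}
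$$
The antisymmetric part of $T_R^aT_R^b$ is purely adjoint. The symmetric product of two adjoints has $C_\sigma\in\{0,\,N_c,\,2N_c\pm2\}$, where $2N_c-2$ occurs only for $N_c>3$. For any projectile, therefore, only $u=1,\ \tfrac12,\ \mp1/N_c$ are needed. The component with $u=1$ is the fully randomized state $\chi_\infty=1/[d_R(N_c^2-1)]$.

### 3.2 Radiation off a quark

The product $t^at^b$ contains only the singlet and adjoint representations. The color state of the pair at given $\omega$ and $\mathbf k$ is thus exactly
$$
\chi=f\,\chi_0+(1-f)\,\chi_\infty,\qquad f(\mathbf k)=\frac{F(\mathbf k;\frac12)}{F(\mathbf k;1)}=\frac{\sum_n2^{-n}F_n}{\sum_nF_n}. \tag{3.10}
$$
It is a mixture of the vacuum state and the random state. At fixed $w$, the weight $f$ does not depend on $N_c$, and for $N_c\to\infty$ it is the vacuum-like fraction of [1]. For $N_c=3$ the multiplet probabilities are
$$
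P_3=\frac{1+7f}8,\qquad P_{\bar6}=\frac{1-f}4,\qquad P_{15}=\frac{5(1-f)}8 . \tag{3.11}
$$
In particular, $P_{\bar 6}/P_{15}=2/5$ for every medium and every soft-gluon momentum. The statistical anti-sextet weight $1/4$ assumed in [5] is an upper bound in this regime.

### 3.3 Radiation off a gluon

For a gluon projectile and $N_c=3$, one more ratio enters, $\tilde f=F(\mathbf k;-\frac13)/F(\mathbf k;1)$. Appendix A gives
$$
\begin{aligned}
P_1&=\tfrac1{64}+\tfrac18f-\tfrac9{64}\tilde f, &\qquad P_{10+\overline{10}}&=\tfrac5{16}-\tfrac12f+\tfrac3{16}\tilde f,\\
P_{8_A}&=\tfrac18+\tfrac12f+\tfrac38\tilde f, & P_{27}&=\tfrac{27}{64}-\tfrac9{40}f-\tfrac{63}{320}\tilde f,\\
P_{8_S}&=\tfrac18+\tfrac1{10}f-\tfrac9{40}\tilde f .
\end{aligned} \tag{3.12}
$$

The ratio $f$ has a meaning common to all projectiles. The map $\Phi$ is self-adjoint with respect to the trace, and (3.8) gives $\Phi(T_R\cdot T_g)=\frac12T_R\cdot T_g$. In the state $\chi_0$ one has $T_R\cdot T_g=-N_c/2$. Consequently
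$$
\langle T_R\cdot T_g\rangle=-\frac{N_c}2f,\qquad\langle Q^2\rangle=C_R+N_c(1-f). \tag{3.13}
$$
So $f$ is the fraction of the vacuum color correlation that survives. It also fixes the mean squared charge seen by later large-angle radiation.

### 3.4 Comparison with the cases $N=1$ and $N=2$

Let $\bar\omega_0=H(\mathbf k)$, $\bar\omega_i=H(\mathbf k-\mathbf q_i)$ and $\bar\omega_{02}=\bar\omega_0-\bar\omega_2$. For $x_0^+=0$, the vacuum solution of (3.2) is $(1-e^{-iHt})\psi_0$. To first order, the decohered spectrum $F(\mathbf k;1)-F(\mathbf k;\frac12)$ is then
$$
\tfrac12F_1=\frac12\int_0^Ldt\int_{q_1}\Big|(1-e^{-i\bar\omega_1t})\,\psi_0(\mathbf k-\mathbf q_1)-(1-e^{-i\bar\omega_0t})\,\psi_0(\mathbf k)\Big|^2 .
$$
This is the channel $[a_1a]$ of [1].

For $x_0^+=-\infty$ we use the currents of [1]. With $\mathbf J(\mathbf k,\mathbf q)=\psi_0(\mathbf k)-\psi_0(\mathbf k-\mathbf q)$, they are $\mathbf J_i=\mathbf J(\mathbf k,\mathbf q_i)$ and $\mathbf J_{12}=\mathbf J(\mathbf k-\mathbf q_2,\mathbf q_1)$. We set $c_i=2(1-\cos\bar\omega_iL)/(\bar\omega_iL)^2$ and leave the average over $\mathbf q_{1,2}$ implicit. The coefficients of $\zeta^2$ in (3.6) are
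$$
\begin{aligned}
F_0:&\quad c_0\,\mathbf J_1\!\cdot\!\mathbf J_2,\\
F_1:&\quad-\mathbf J_1^2-c_0\,\mathbf J_1\!\cdot\!\mathbf J_2+c_{02}\,\mathbf J_1\!\cdot\!\mathbf J_{12}+c_2\,\mathbf J_2\!\cdot\!\mathbf J_{12},\\
F_2:&\quad\tfrac12(\mathbf J_1^2+\mathbf J_{12}^2)-c_{02}\,\mathbf J_1\!\cdot\!\mathbf J_{12}.
\end{aligned}
$$
The second-order term of $F(\mathbf k;\frac12)$ is therefore
$$
\frac{\zeta^2}4\Big[\tfrac12\mathbf J_{12}^2-\tfrac32\mathbf J_1^2+2c_0\,\mathbf J_1\!\cdot\!\mathbf J_2+c_{02}\,\mathbf J_1\!\cdot\!\mathbf J_{12}+2c_2\,\mathbf J_2\!\cdot\!\mathbf J_{12}\Big]. \tag{3.14}
$$
Since the quark opacity is $\zeta/2$, this equals the sum of the three vacuum-like channels $[a]$, $[aa_1]$ and $[aa_2a_1]$ in section 4 of [1].

## 4 Color orderings and finite energy fractions at large $N_c$

### 4.1 All color-ordered channels

A string model also needs the order in which the medium partons are attached. For a quark projectile, we obtain it by returning to the operator $M_q^c$. Let $X'$ and $X$ be products of exchanged generators. Then
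$$
M_q^c:\quad X't^aX\;\to\;t^cX't^aX-e^{i\mathbf q\cdot\mathbf r}X't^ct^aX+e^{i\mathbf q\cdot\mathbf r}X't^at^cX. \tag{4.1}
$$
Different orderings are orthogonal at large $N_c$, and each exchange has the weight $C_F/N_c\to\frac12$. The contact terms damp the one-gluon amplitude at the rate
$$
\frac1{2N_c}\int_qM_q^{c\dagger}M_q^c=\frac{C_F+N_c}{2N_c\lambda}+\Big(\frac1\lambda-v\Big)\frac{T_R\cdot T_g}{N_c}.
$$
This tends to $1/(4\lambda)+v/2$ for $X'=1$ and to $3/(4\lambda)$ otherwise. A quark without a gluon is damped at the rate $1/(4\lambda)$, and its emission feeds only orderings with $X'=1$. The amplitude of any channel is therefore built as follows.

1. While $X'=1$, the amplitude is $e^{-t/4\lambda}\Psi$, with $i\partial_t\Psi=(H-\frac i2v)\Psi+j$ and $\Psi(0)=\psi(0)$. A generator inserted to the right of $t^a$ multiplies $\Psi$ by $e^{i\mathbf q\cdot\mathbf r}$.
2. The first generator inserted to the left of $t^a$ multiplies the amplitude by $1-e^{i\mathbf q\cdot\mathbf r}$. From then on it propagates with $e^{-(iH+3/4\lambda)t}$, without a source.
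3. Each later generator gives one of the three factors in (4.1), according to its position.
4. If $X'=1$ at $t=L$, then $\psi_0$ is subtracted from $\Psi$.

The channel spectrum is $\alpha_sC_F/\pi^2$ times the squared amplitude, integrated with $\frac12\int dt_i\int_{q_i}$ over the time-ordered exchanges.

Deleting the latest generator determines the predecessor of an ordering uniquely. The single ordering with $X'=1$ has two successors and all others have three. There are thus $(3^N+1)/2$ channels with $N$ real exchanges. At second order, the rules give the eight spectra found in [1]: $[a]$, the two channels with one exchange and the five with two.

### 4.2 Finite energy fraction

Consider now massless partons at finite $x$, keeping $m$ only as a collinear regulator. We integrate over the total transverse momentum of the pair, whose free motion separates from the relative motion. Eq. (2.4) then holds for the relative variables $\mathbf r$ and $\mathbf k$, with
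$$
\omega=x(1-x)p^+,\qquad M_q^c=e^{-ix\mathbf q\cdot\mathbf r}T_R^c+e^{i(1-x)\mathbf q\cdot\mathbf r}T_g^c .
$$
The helicity sum replaces $2C_R/x$ by the splitting function.

The argument of (3.1) again removes $Q^c$, leaving $D_{-xq}T_R^c+D_{(1-x)q}T_g^c$. On a vacuum-like quark state this operator gives
$$
t^aX\;\to\;D_{(1-x)q}\,t^at^cX+(D_{-xq}-D_{(1-x)q})\,t^ct^aX .
$$
The first term is vacuum-like. The second is decohered and stays so at large $N_c$, and its coefficient has modulus $|D_q|$. A gluon projectile has one more outer color line, which adds a vacuum-like term with coefficient $D_{-xq}$, up to a sign.

Let $\eta=0$ for $q\to qg$ and $\eta=1$ for $g\to gg$. The vacuum-like spectrum then follows from (3.2) and (3.7) with
$$
\begin{aligned}
v&\to v_x=\tfrac12\big[v(\mathbf r)+v((1-x)\mathbf r)+\eta\,v(x\mathbf r)\big],\\
u\mathcal J&\to\frac12\int_q\Big[D_{(1-x)q}(\cdot)D^\dagger_{(1-x)q}+\eta\,D_{xq}(\cdot)D^\dagger_{xq}\Big].
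\end{aligned} \tag{4.2}
$$
For $x\to0$ this gives $F(\mathbf k;\frac12)$ for both projectiles.

## 5 The weight of vacuum-like color flow

### 5.1 Dependence on formation time and path length

Since all $F_n$ are non-negative, the decohered spectrum obeys
$$
F(\mathbf k;1)-F(\mathbf k;\tfrac12)=\sum_{n\ge1}(1-2^{-n})F_n\;\ge\;\tfrac12\big[F(\mathbf k;1)-F_0(\mathbf k)\big]. \tag{5.1}
$$
This is the form of the 50% rule that holds at every momentum and every opacity. It applies to gluons with at least one resolving scattering. The remainder $F_0$ is entirely vacuum-like, although it contains induced radiation.

For integrated yields we define $\mathcal N(u)=\int d^2\mathbf k\,F(\mathbf k;u)/\pi$ and $\bar f=\mathcal N(\frac12)/\mathcal N(1)$. From (3.7),
$$
\mathcal N(u)=\|\psi(L)-\psi_0\|^2+{\rm Tr}\,\varrho_u(L),\qquad \partial_t{\rm Tr}\,\varrho_u=2u\langle\psi|v|\psi\rangle-2(1-u)\,{\rm Tr}\,(v\varrho_u). \tag{5.2}
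$$
We assume a finite first-order rate $\Gamma_0=2\langle\psi_0|v|\psi_0\rangle$, as holds for Yukawa scattering with $m>0$. We consider four limits, the first three for $x_0^+=-\infty$, where all radiation is medium-induced.

1. **Collinear gluons** ($|\mathbf k|\sim m\to0$, with $w$ bounded).

   Terms containing the unshifted cloud $\psi_0(\mathbf k)\sim1/m$ dominate, because the square of a shifted cloud grows only logarithmically after the $\mathbf q$-integration. Their phases tend to one. We may thus set $D_q\to-1$, $v\to1/\lambda$ and $H\to0$, which gives $F_0=(1-e^{-\zeta})^2\psi_0^2$ and $F_n=e^{-2\zeta}\zeta^n\psi_0^2/n!$. The decohered fraction is
   $$
   1-f=\frac{e^{-\zeta}}{1+e^{-\zeta/2}}<\frac12 . \tag{5.3}
   $$
   It *decreases* with opacity. The unrestricted 50% rule therefore fails in the collinear peak of the spectrum.

2. **Totally coherent case** ($\omega\to\infty$).

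   Transverse positions are frozen, as in [6], and $\psi(t)=e^{-tv}\psi_0$. Eq. (3.7) gives
   $$
   \mathcal N(u)=\langle\psi_0|\,1-2e^{-Lv}+e^{-2(1-u)Lv}\,|\psi_0\rangle,\qquad\bar f=\tfrac12 . \tag{5.4}
   $$
   The first-order value is exact at any opacity.

3. **Totally incoherent case** ($\omega\to0$).

   Rapid phases make $\psi-\psi_0=-\int_0^tG(s)v\psi_0\,ds$ vanish. Emitted wave packets leave any bounded region at once, so ${\rm Tr}\,(v\varrho_u)\to{\rm Tr}\,\varrho_u/\lambda$. Eq. (5.2) then gives
   $$
   \mathcal N(u)=u\Gamma_0\int_0^Lds\,e^{-2(1-u)s/\lambda},\qquad\bar f=\frac{1-e^{-\zeta}}{2\zeta}. \tag{5.5}
   $$

4. **Long uniform medium** ($L\to\infty$ at any fixed $\omega$).

   Appendix B proves, for any such scattering rate, that $\mathcal N(1)$ grows linearly in $L$, while $\mathcal N(u)$ has a finite positive limit for $0\le u<1$. Hence
   $$
   \bar f=\frac{\ell(\omega)}L+o(1/L),\qquad0<\ell(\omega)<\infty . \tag{5.6}
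   $$
   The same $\ell$ applies to a parton produced in the medium, with any fixed ultraviolet cutoff on its initial radiation. Because $|\mathcal N(u)|\le\mathcal N(|u|)$, all integrated multiplet probabilities reach their statistical values up to $O(1/L)$.

The expectation of [1] that vacuum-like color flow becomes rare is thus correct for long media. By (5.4), high opacity alone is not enough. The decrease is only a power law, because gluons emitted near the exit keep their color connection however long the medium is.

### 5.2 Multiple soft scattering: the case $x_0^+=0$

For $v=\hat q\,\mathbf r^2/4$, with $\hat q$ the gluon transport coefficient, the inclusive induced yield is the known $2\ln|\cos\Omega L|$, where $\Omega^2=-i\hat q/2\omega$ [3, 13]. To state its color-differential counterpart for $|u|<1$, we define
$$
\beta(t)=\Omega\cot\Omega t,\qquad h(s)=\tfrac12(\cosh\nu s+\cos\nu s),\qquad\nu^4=(1-u^2)\,\hat q^2/\omega^2,
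$$
$$
W(s)=u+h(s)-\frac{i\omega}{\hat q}\big[h''(s)+2\beta(L-s)\,h'(s)\big]. \tag{5.7}
$$
Appendix C shows that, up to terms vanishing as $m\to0$,
$$
\boxed{\;\mathcal N(u)=\ln\frac{2(1-u)\hat qL^3|\beta(L)|^2}{3m^2}-1-\gamma_E+\int_0^Lds\left[\frac{\hat q(1+u)(1+uh)}{\omega h'}\,{\rm Im}\frac1W-\frac3s\right].\;} \tag{5.8}
$$
The vacuum-like spectrum is $\omega\,dI/d\omega=(\alpha_sC_R/\pi)\,\mathcal N(\frac12)$. It includes vacuum radiation, yet needs no ultraviolet cutoff, because hard gluons separate early and decohere. By (4.2), the same formula holds at finite $x$ and large $N_c$ with
$$
\hat q\to\tfrac12(1+y)\,\hat q,\qquad u=\frac y{1+y},\qquad y=(1-x)^2+\eta x^2 . \tag{5.9}
$$

For $\hat qL^2\ll\omega$, the integrand in (5.8) reduces to $2t/(t^2+t_*^2)$, with $t=L-s$ and $t_*=(1-u)\hat qL^3/3\omega$. Then
$$
\mathcal N(\tfrac12)\to\ln\frac{12\,\omega^2}{\hat qL^3m^2}-1-\gamma_E . \tag{5.10}
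$$
This is the integral of the vacuum spectrum weighted by $e^{-\theta^2/\theta_c^2}$, with $\theta=|\mathbf k|/\omega$. It reproduces the decoherence angle $\theta_c^2=12/\hat qL^3$ of antenna studies [14].

For $\hat qL^2\gg\omega$, one has $\beta\to\frac12(1+i)\sqrt{\hat q/\omega}$. Since ${\rm Im}\,\beta>0$, we have $|W|\ge u+h\ge|1+uh|$. The first term of the integrand is therefore bounded by $\hat q(1+u)/\omega h'$, which decays exponentially and does not depend on $L$. The second term cancels the $\ln L^3$, and
$$
\mathcal N(u)\to\ln\frac{\sqrt{\hat q\omega}}{m^2}+\kappa(u), \tag{5.11}
$$
where $\kappa(u)$ is a finite number that depends only on $u$. The inclusive induced yield meanwhile grows as $L\sqrt{\hat q/\omega}$. The entire term linear in $L$ of the BDMPS-Z spectrum thus consists of color-randomized pairs.

## 6 Conclusions

We have extended the color-differential spectrum of [1] from second order in opacity and large $N_c$ to all orders and any $N_c$. For soft gluons, resolving the final color requires no coupled color equations. One solves a single scalar equation at a few values of the parameter $u$.

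The solution gives the precise range of the 50% rule, eqs. (5.1) and (5.3), and establishes the $1/L$ law (5.6) for the vacuum-like share. It also provides direct input for hadronization models. A quark-gluon pair keeps its vacuum color state with probability $f$ and is otherwise random. Section 4.1 supplies the weight of each string ordering.

These results concern one emission in the BDMPS-Z model. They are exact in $N_c$ only in the soft limit, and our finite-$x$ results require large $N_c$. We have not simulated hadronization. Its quantitative effect on hadron spectra, and the color flow of several overlapping emissions, remain to be studied.

## A Gluon projectile: multiplet probabilities

For $N_c=3$, eq. (3.8) implies
$$
p_\Lambda(n)=\frac{d_\Lambda}{64}+a_\Lambda2^{-n}+b_\Lambda\big(-\tfrac13\big)^n .
$$
It is therefore enough to know $n=0$, where the pair is in $8_A$, and $n=1$.

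Write $T_g=\frac12(Q+T_-)$ with $T_-=T_g-T_R$. For two gluons $Q\cdot T_-=0$, so
$$
\Phi\chi_0=\tfrac14\chi_0+\tfrac1{12}T_-^c\chi_0T_-^c .
$$
The operator $T_-$ is odd under exchange of the two colors, so the second term contains only the symmetric multiplets $1$, $8_S$ and $27$. Thus $p_{8_A}(1)=\frac14$ and $p_{10+\overline{10}}(1)=0$.

Acting with $T_g^c$ on the singlet $\delta^{ab}$ gives $f^{abc}$, so $\Phi\Pi_1=\chi_0$. Self-adjointness of $\Phi$ then gives $p_1(1)={\rm Tr}\,\chi_0^2=\frac18$.

The last two probabilities follow from normalization and from (3.13), which gives $\langle Q^2\rangle=\frac92$ at $n=1$:
$$
p_{8_S}+p_{27}=\tfrac58,\qquad\tfrac34+3p_{8_S}+8p_{27}=\tfrac92 .
$$
Hence $p_{8_S}(1)=\frac14$ and $p_{27}(1)=\frac38$. Solving for $a_\Lambda$ and $b_\Lambda$ yields (3.12).

## B Details on the limit of a long medium

### B.1 Decay of the propagators

We have $0\le v\le2/\lambda$ and $v>0$ for $\mathbf r\ne0$. By the Riemann–Lebesgue lemma, $v\ge1/(2\lambda)$ outside some disc of radius $r_0$. Let $\Pi$ project onto this disc, and set $\bar\Pi=1-\Pi$, $U(t)=e^{-iHt}$ and $\tau=2\omega r_0^2$.

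The kernel of $U(t)$ has modulus $\omega/2\pi t$. The Hilbert–Schmidt norm then bounds $\|\Pi U(\tau/2)\Pi\|$ by $\frac12$. Every unit vector $\xi$ consequently satisfies
$$
1=\|U(\tau/2)\xi\|\le\|\bar\Pi U(\tau/2)\xi\|+\|\bar\Pi\xi\|+\tfrac12 ,
$$
so the squares of the two norms on the right add up to at least $\frac18$. Applying this to $U(t)\xi$ and integrating over $0<t<\tau/2$ gives
$$
\int_0^\tau dt\,\|\bar\Pi U(t)\xi\|^2\ge\frac\tau{16}. \tag{B.1}
$$

Let $a=1-\|G(\tau)\xi\|^2=2\int_0^\tau dt\,\|\sqrt v\,G(t)\xi\|^2$ be the absorbed norm. The bounds on $v$, Duhamel's formula and the Cauchy–Schwarz inequality give, for $t\le\tau$,
$$
\int_0^\tau ds\,\|\bar\Pi G(s)\xi\|^2\le\lambda a,\qquad\|[G(t)-U(t)]\xi\|\le\int_0^\tau ds\,\|vG(s)\xi\|\le\sqrt{\tau a/\lambda}.
$$
The triangle inequality in (B.1) yields $\sqrt\tau/4\le\sqrt{\lambda a}+\tau\sqrt{a/\lambda}$. Therefore
$$
\|G(\tau)\|^2\le1-\delta,\qquad\delta=\frac{\lambda\tau}{16(\lambda+\tau)^2}. \tag{B.2}
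$$

Now evolve a positive operator with $e^{\tau\mathcal L_u}$, where $0\le u<1$. The term without a resolving scattering retains at most a fraction $1-\delta$ of the trace. Of the rest, a fraction $u$ survives the first resolving scattering, and the later evolution cannot increase the trace. Each interval $\tau$ thus multiplies the trace by at most $1-(1-u)\delta$.

### B.2 Asymptotic yields

For $\varphi=\psi-\psi_0$, eq. (3.2) gives
$$
\varphi(t)=G(t)\varphi(0)-\int_0^tds\,G(s)v\psi_0 .
$$
Here $\varphi(0)$ is zero, or $-\psi_0$ with an ultraviolet cutoff, and $\|v\psi_0\|^2\le\Gamma_0/\lambda$. By (B.2), $\varphi$ converges exponentially to a normalizable limit $\varphi_\infty$ that does not depend on $\varphi(0)$.

This limit is nonzero, because $(iH+v)\varphi_\infty=-v\psi_0$. The function $\psi_\infty=\psi_0+\varphi_\infty$ is also nonzero, because $\psi_0$ is not normalizable. Hence $\Gamma_\infty=2\langle\psi_\infty|v|\psi_\infty\rangle>0$, and (5.2) gives $\mathcal N(1)=\Gamma_\infty L+O(1)$.

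For $0\le u<1$, the exponential decay of the trace and dominated convergence give
$$
\lim_{L\to\infty}\mathcal N(u)=\|\varphi_\infty\|^2+u\int_0^\infty ds\;{\rm Tr}\,e^{s\mathcal L_u}\mathcal J(|\psi_\infty\rangle\langle\psi_\infty|).
$$
The second term lies between $0$ and $u\Gamma_\infty\tau/[(1-u)\delta]$. This proves (5.6), with $\ell=\lim\mathcal N(\frac12)/\Gamma_\infty$.

## C Details on the harmonic approximation

Define the operator $E(s)$ by ${\rm Tr}\,[E(s)\varrho]={\rm Tr}\,e^{s\mathcal L_u}\varrho$. Its kernel $E(s;\mathbf r',\mathbf r)$ starts from $\delta^2(\mathbf r-\mathbf r')$ and obeys
$$
\partial_sE=\Big[\frac i{2\omega}(\nabla_{\mathbf r}^2-\nabla_{\mathbf r'}^2)-\frac{\hat q}4(\mathbf r^2+\mathbf r'^2-2u\,\mathbf r\cdot\mathbf r')\Big]E .
$$
The ansatz $E=Z\exp(-A\mathbf r^2-A^*\mathbf r'^2+2B\,\mathbf r\cdot\mathbf r')$ leads to
$$
Z'=\frac4\omega Z\,{\rm Im}A,\qquad B'=\frac4\omega B\,{\rm Im}A+\frac{u\hat q}4,\qquad A'=\frac{\hat q}4-\frac{2i}\omega(A^2-B^2).
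$$
Since $h''''=\nu^4h$, we have $2h'h'''-h''^2=\nu^4(h^2-1)$. With this identity one verifies the solution
$$
Z=\frac{(1+u)\hat q}{4\pi h'},\qquad A=\frac{\hat q(u+h)-i\omega h''}{4h'},\qquad B=\frac{\hat q(1+uh)}{4h'}, \tag{C.1}
$$
which tends to the delta function as $s\to0$. The combination $\cosh+\cos$ is known from the related problem of integrated Brownian motion [15].

In position space, with measure $d^2\mathbf r$ and up to a common phase, $\psi_0=mK_1(mr)\,\hat{\mathbf r}/\sqrt\pi$ and $j=(\sqrt\pi/\omega)\nabla\delta^2(\mathbf r)$. For $m\to0$, eq. (3.2) with $\psi(0)=0$ is solved by
$$
\psi=\frac{\mathbf r}{\sqrt\pi\,\mathbf r^2}\,e^{i\omega\beta(t)\mathbf r^2/2},
$$
because $\beta'+\beta^2=i\hat q/2\omega$ and $\beta\simeq1/t$ at small $t$. The same equation shows that ${\rm Im}\,\beta>0$.

We first evaluate $\|\psi(L)-\psi_0\|^2$. Put $z=-i\omega\beta(L)/2$ and split the radial integral at $r_1$, with $({\rm Re}\,z)^{-1/2}\ll r_1\ll1/m$. The inner region gives $\ln(|z|^2r_1^2/2{\rm Re}\,z)+\gamma_E$. The outer region gives $\ln(4/m^2r_1^2)-2\gamma_E-1$. Thus
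$$
\|\psi(L)-\psi_0\|^2=\ln\frac{\omega|\beta(L)|^2}{m^2\,{\rm Im}\,\beta(L)}-1-\gamma_E . \tag{C.2}
$$

The other term in (5.2) is ${\rm Tr}\,\varrho_u(L)=u\int_0^Ldt\,{\rm Tr}\,[E\,\mathcal J(|\psi\rangle\langle\psi|)]$, with $E$ taken at $s=L-t$. The equations of motion give
$$
u\,{\rm Tr}\,[E\,\mathcal J(|\psi\rangle\langle\psi|)]=-2\,{\rm Im}\langle j|E|\psi\rangle-\partial_t\langle\psi|E|\psi\rangle . \tag{C.3}
$$
Both matrix elements are Gaussian integrals with $\tilde A=A-i\omega\beta/2=\hat qW/4h'$. The first is $\langle j|E|\psi\rangle=-2\pi ZB/\omega\tilde A$, so
$$
-2\,{\rm Im}\langle j|E|\psi\rangle=\frac{\hat q(1+u)(1+uh)}{\omega h'}\,{\rm Im}\frac1W . \tag{C.4}
$$
This behaves as $3/s+O(1)$ at small $s$. For the second we use
$$
\int d^2\mathbf r\,\frac{\mathbf r}{\mathbf r^2}\,e^{-\tilde A\mathbf r^2+2B\mathbf r\cdot\mathbf r'}=\frac\pi B\frac{\mathbf r'}{\mathbf r'^2}\big(e^{B^2\mathbf r'^2/\tilde A}-1\big),
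$$
which is checked by taking the divergence in $\mathbf r'$. The remaining radial integral gives
$$
\langle\psi|E|\psi\rangle=\frac{1+u}{1+uh}\,\ln\frac{|W|^2}{|W|^2-(1+uh)^2}. \tag{C.5}
$$

Expression (C.5) vanishes at $t\to0$, where $|W|\to\infty$. At $s=\epsilon\to0$ it approaches $-\ln[2(1-u)\hat q\epsilon^3\,{\rm Im}\,\beta(L)/3\omega]$. We integrate (C.3) over $0<t<L-\epsilon$ and add (C.2). The factors ${\rm Im}\,\beta(L)$ cancel, and writing $\ln\epsilon^3=\ln L^3-\int_\epsilon^L3\,ds/s$ gives (5.8).
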